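\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{condition}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{The Derivative of the Entropy Rate for Finite-State Channels with Stationary Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the derivative, with respect to the channel parameters, of the entropy rate at the output of a primitive finite-state channel. Pfister gave a formula for this derivative when the hidden process is a finite Markov chain whose stationary distribution does not move. Here the channel is driven by an arbitrary stationary input, and an explicit series is shown to equal the derivative wherever the derivative exists. The main result is the exact growth condition, on the mutual information $I_n$ between $n$ inputs and their past, that forces the derivative to exist everywhere. In particular, $I_n=o(\sqrt{n\ln\ln n})$ is sufficient. The bound $I_n\le\varepsilon\sqrt{n\ln\ln n}$ is insufficient for every $\varepsilon>0$ and every positive memoryless channel of non-zero capacity. The formula also holds everywhere for all absolutely regular inputs, with no assumption on the mixing rate.
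\end{abstract}

\section{Introduction}

\subsection{The Hidden Process}

Observing a finite Markov chain in noise produces a hidden Markov process (HMP). Many signals of interest, such as coded streams, renewal processes, and chains on continuous spaces, are not finite Markov chains. The following model lets the hidden process consist of any stationary signal together with the state of a channel.

\begin{defn}
Let $\mathcal X$ be a standard Borel space and let $\mathcal S,\Y$ be finite sets with $q\triangleq|\Y|\ge2$. A \emph{finite-state channel} (FSC) $M$ is a collection of non-negative $|\mathcal S|\times|\mathcal S|$ matrices $M(y|x)$, measurable in $x$, such that $P(x)\triangleq\sum_yM(y|x)$ is stochastic. Given the whole input $\{X_t\}_{t\in\mathbb Z}$, the earlier states and outputs, and $S_t=i$, the pair $(Y_t,S_{t+1})$ equals $(y,j)$ with probability $[M(y|X_t)]_{ij}$.

The FSC is \emph{primitive} if there are $\epsilon>0$ and $k$ such that every entry of every product $M(y_1|x_1)\cdots M(y_k|x_k)$ is at least $\epsilon$. It is \emph{positive} if one can take $k=1$, and \emph{memoryless} if $|\mathcal S|=1$. A \emph{smooth family} is a map $\theta\mapsto M_\theta$, from an open interval $D$ to the primitive FSCs, that is continuously differentiable in the norm $\|V\|\triangleq\sup_{x,i}\sum_{y,j}|[V(y|x)]_{ij}|$.
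\end{defn}

Throughout, the input is stationary and its law does not depend on $\theta$. It need not be ergodic. A constant input gives exactly the $\epsilon$-primitive HMPs of \cite{Pfister}.

\subsection{The Entropy Rate and Its Derivative}

Let $H_n(M)\triangleq H(Y_1^n)$ and let $h(M)\triangleq\lim_nH_n(M)/n$ be the entropy rate in nats. For a smooth family, write $f(\theta)\triangleq h(M_\theta)$. Pfister \cite[Theorem 3.2]{Pfister} treated a constant input and assumed that the stationary state distribution $\pi$ satisfies $\pi'=0$. He proved that
\begin{equation}\label{eq:pfister}
f'(\theta)=-\int\mu(\dd\alpha)\int\nu(\dd\beta)\sum_{y\in\Y}\alpha^TM_\theta'(y)\beta\,\ln\left(\alpha^TM_\theta(y)\beta\right),
\end{equation}
where $\mu,\nu$ are the forward and backward Blackwell measures. For hidden Markov models one can say more. Han and Marcus proved analyticity for finite chains under positivity assumptions \cite{HM}, and Tadi\'c and Doucet did so for continuous state spaces under a uniform mixing condition \cite{TD}. These arguments rely on a filter that forgets its initialization exponentially fast.

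For general inputs, derivative identities are known on finite blocks. Examples are the generalized area theorem of M\'easson et al.\ \cite{MMRU} and the representation of Palomar and Verd\'u \cite{PV}. These do not decide whether the limit $f$ is differentiable at a given point. For sequences of capacity-achieving codes, the limiting derivative jumps \cite{PSS}.

\subsection{The Memory of the Input}

We measure memory by the \emph{predictive information} \cite{BNT},
\[
I_n\triangleq I\left(X_1^n;X_{-\infty}^0\right).
\]
It is bounded for finite Markov chains and is $o(n)$ for every stationary process on a finite alphabet.

\begin{condition}\label{con:test}
For every $c>0$,
\[
\sum_{n=1}^\infty\frac1n\exp\left(-c\,\frac{I_n^2}{n}\right)=\infty .
\]
\end{condition}

This holds if $I_n=o(\sqrt{n\ln\ln n})$, and also if $\liminf I_n/\sqrt n<\infty$.

A second measure of memory is the total variation distance $\omega_X(m)$ between the law of $(X_{-\infty}^0,X_{m+1}^\infty)$ and the product of its two marginals. The input is \emph{absolutely regular} if $\omega_X(m)\to0$. Every stationary aperiodic Harris recurrent Markov chain has this property \cite{Bradley}. Tong and van Handel used it to prove filter stability for non-Markov signals \cite{TvH}.

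\subsection{Main Results}

Define the score of the transition at time $t$ by
\[
\sigma_t\triangleq\frac{[M'_\theta(Y_t|X_t)]_{S_tS_{t+1}}}{[M_\theta(Y_t|X_t)]_{S_tS_{t+1}}}.
\]
The formula that replaces (\ref{eq:pfister}) is the geometrically convergent series
\begin{equation}\label{eq:g}
g(\theta)\triangleq-\sum_{t=0}^\infty E\left[\sigma_0\ln\Pr\left(Y_t\,|\,Y_{-\infty}^{-1},Y_{t+1}^\infty\right)\right].
\end{equation}
If only the observation probabilities vary, then only the term $t=0$ is present.

Theorem \ref{thm:all} shows, for every stationary input, that $f'(\theta)=g(\theta)$ at each point where $f'(\theta)$ exists. The main result, Theorem \ref{thm:main}, shows that $f$ is continuously differentiable, with $f'=g$ everywhere, if the input satisfies Condition \ref{con:test} or is absolutely regular. Theorem \ref{thm:converse} shows that Condition \ref{con:test} is exact. Any non-decreasing growth bound that violates it admits an ergodic input for which the entropy rate has a corner. This happens on every positive memoryless channel of non-zero capacity. Section \ref{sec:connection} recovers (\ref{eq:pfister}) from (\ref{eq:g}).

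The idea of comparing a boundary term, here $I_n$, with the $\sqrt n$ fluctuations of the noise is due to Imry and Ma \cite{IM}. Aizenman and Wehr made it rigorous for disordered spin systems whose boundary term is at most of square-root order \cite{AW}. For long-range random-field Ising chains, this power of $n$ is sharp \cite{DHM}. The argument below uses moderate deviations on many scales at once, and this produces the series test and the iterated logarithm. To our knowledge, the three theorems are new at this level of generality, even for memoryless channels.

\section{Mathematical Background}

\subsection{Notation}

Intervals of time indices are intervals of integers. We write $Y_A=(Y_t)_{t\in A}$, and similarly $Y_{<j}$, $Y_{\ge t}$, and $Y_{\ne0}$. The expression $\Pr(Y_t|Y_A)$ is the conditional probability of the symbol that actually occurs. The constant $C$ may change from line to line.

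A \emph{direction} is a bounded measurable collection of real matrices $V(y|x)$ with $\sum_yV(y|x)\mathbf 1=0$. It is \emph{admissible} at $M$ if its entries vanish wherever those of $M$ do. Its score $\sigma_t$ is defined as above with $V$ in place of $M'_\theta$. Since $D$ is open, $M_\theta'$ is admissible at $M_\theta$. At a positive FSC, all directions are admissible.

\subsection{Consequences of Primitivity}

A product of $k$ matrices $P(x)$ has entries at least $\epsilon$. It therefore contracts zero-sum row vectors in $\ell^1$ by the factor $1-\epsilon$. Hence there are $C<\infty$ and $\gamma<1$, depending only on $(\epsilon,k)$, such that
\begin{equation}\label{eq:forget}
\left\|z^TP(x_1)\cdots P(x_m)\right\|_1\le C\gamma^m\|z\|_1\qquad\text{if }z^T\mathbf 1=0 .
\end{equation}
Starting the channel at time $-m$ and letting $m\to\infty$ thus defines the stationary process $\{X_t,S_t,Y_t\}$. The constants $(\epsilon,k)$ can be chosen uniformly near $M$. It follows that the conditional law, given $X$, of finitely many states and outputs is continuous in $M$, uniformly in $X$.

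\begin{lem}\label{lem:basic}
Let $M$ be primitive and let $V$ be admissible.
\begin{enumerate}
\item[(a)] $\Pr(Y_t=y\,|\,Y_A)\ge\epsilon$ for all $y$ and all sets $A$ not containing $t$.
\item[(b)] If $j\le t$ and $\Phi$ is a bounded function of $(Y_{<j},Y_{\ge t})$, then
\[
|E[\sigma_j\Phi]|\le C\gamma^{t-j}\|V\|\,\|\Phi\|_\infty .
\]
The expectation is zero if $\Phi$ depends only on $Y_{<j}$. It is also zero if $t>j$ and $\sum_yV(y|x)=0$ for all $x$.
\item[(c)] For a smooth family and a fixed function $\Phi$ of $Y_1^n$, the mean $E[\Phi]$ is continuously differentiable, and $\frac{\dd}{\dd\theta}E[\Phi]=\sum_{j\le n}E[\sigma_j\Phi]$.
\end{enumerate}
\end{lem}
\begin{proof}
Condition on $X$, $S_t$, $S_{t+k}$, and the outputs outside $[t,t+k-1]$. Each value of $Y_t^{t+k-1}$ then has probability at least $\epsilon$. So does each value of $Y_t$ after further conditioning on $Y_{t+1}^{t+k-1}$. Averaging gives (a).

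For $t=j$, the bound in (b) follows from $E|\sigma_j|\le\|V\|$. For $t>j$, the expectation given $X$, $Y_{<j}$, and $S_j=i$ has the form $z^TP(X_{j+1})\cdots P(X_{t-1})w$. Here $z^T$ is row $i$ of $\sum_yV(y|X_j)$, and $w$ lists the conditional means of $\Phi$ given also $S_t$. Since $z^T\mathbf 1=0$, the bound follows from (\ref{eq:forget}). In the two special cases, $w$ is constant or $z=0$.

For (c), start the channel in a fixed state at time $-m$. The product rule gives the identity with $-m\le j\le n$. As $m\to\infty$, the mean and each term converge locally uniformly in $\theta$. The proof of (b), with $t=1$, bounds the terms with $j\le0$ by a geometric series that does not depend on $m$.
\end{proof}

\subsection{Predictive Information}

\begin{lem}\label{lem:pred}
The sequence $I_n$ is non-decreasing and subadditive, and
\begin{equation}\label{eq:boundary}
0\le H_n(M)-nh(M)\le I_n+\ln|\mathcal S| .
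\end{equation}
Under Condition \ref{con:test}, $\sum_k\exp(-c\,2^{-k}I_{2^k}^2)=\infty$ for every $c>0$.
\end{lem}
\begin{proof}
Monotonicity is clear. The chain rule gives $I_{m+n}\le I_m+I(X_{m+1}^{m+n};X_{\le m})=I_m+I_n$. Data processing gives
\[
H_n-nh=I(Y_1^n;Y_{\le0})\le I(X_1^n,S_1;Y_{\le0})\le I(X_1^n;X_{\le0})+\ln|\mathcal S| .
\]
Finally, use Condition \ref{con:test} with the constant $2c$. The terms with $2^k\le n<2^{k+1}$ add up to at most $\exp(-c\,2^{-k}I_{2^k}^2)$.
\end{proof}

\section{Differentiating the Entropy Rate}

\subsection{The Derivative on Finite Blocks}

For an interval $A$ and an admissible direction $V$, define
\[
G_A(M)V\triangleq-\sum_{t\in A,\ t\ge0}E\left[\sigma_0\ln\Pr\left(Y_t\,|\,Y_{A\setminus[0,t]}\right)\right],\qquad G\triangleq G_{\mathbb Z}.
\]
By Lemma \ref{lem:basic}, term $t$ is at most $C\gamma^t\|V\|$ in absolute value. In this notation, $g(\theta)=G(M_\theta)M'_\theta$. The next lemma differentiates one channel use at a time, as in \cite{MMRU,PV,Pfister}.

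\begin{lem}\label{lem:area}
For a smooth family, $\frac1n\frac{\dd}{\dd\theta}H_n(M_\theta)\to g(\theta)$ at every $\theta$, and
\begin{equation}\label{eq:area}
f(\theta_1)-f(\theta_0)=\int_{\theta_0}^{\theta_1}g(\theta)\,\dd\theta .
\end{equation}
\end{lem}
\begin{proof}
The block probabilities sum to one, so Lemma \ref{lem:basic}(c) gives $\frac{\dd}{\dd\theta}H_n=-\sum_{j\le n}E[\sigma_j\ln\Pr(Y_1^n)]$. In term $j$, write
\[
\ln\Pr(Y_1^n)=\ln\Pr(Y_1^{j-1})+\sum_{t=\max(j,1)}^n\ln\Pr\left(Y_t\,|\,Y_{[1,n]\setminus[j,t]}\right).
\]
The first summand is absent for $j\le1$ and otherwise contributes nothing, by Lemma \ref{lem:basic}(b). Stationarity now gives
\[
\frac{\dd}{\dd\theta}H_n(M_\theta)=\sum_{j\le n}G_{[1-j,n-j]}(M_\theta)M'_\theta .
\]
The terms with $j\le0$ add up to $O(1)$. As both ends of $A$ tend to infinity, the conditional probabilities in $G_A$ converge in $L^2$ to those in $G$. Their logarithms are bounded and $\sigma_0$ is integrable, so $G_A(M)V\to G(M)V$. This proves the first claim. All bounds are locally uniform in $\theta$, so dominated convergence gives (\ref{eq:area}).
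\end{proof}

\begin{rem}\label{rem:block}
It suffices to prove Theorems \ref{thm:all} and \ref{thm:main} for positive FSCs. Near a given $\theta$, group $k$ channel uses into one. This gives a smooth family of positive FSCs whose block entropies are $H_{kn}$. By Lemma \ref{lem:area}, both $f$ and $g$ are multiplied by $k$. Grouping preserves absolute regularity. It preserves Condition \ref{con:test} because $I_{kn}\le kI_n$.
\end{rem}

The positive FSCs form an open convex subset of an affine normed space. Applying (\ref{eq:area}) to segments shows that $h$ is locally Lipschitz on this set.

\subsection{Warmup Example: Adding Noise at the Output}

For a positive FSC $N$, define
\[
\overline N(y|x)\triangleq\frac1q\sum_{y'}N(y'|x),\qquad N^u\triangleq e^{-u}N+(1-e^{-u})\overline N .
\]
For $u\ge0$, the channel $N^u$ replaces each output of $N$ by a uniform symbol, independently with probability $1-e^{-u}$. It is also a positive FSC for small $u<0$. One has $(N^u)^{u'}=N^{u+u'}$ and $\frac{\dd}{\dd u}N^u=\overline N-N^u$.

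For a positive probability vector $z$ on $\Y$, let
\[
\Psi(z)\triangleq\sum_y\left(z(y)-\frac1q\right)\ln z(y)=-H(z)-\frac1q\sum_y\ln z(y).
\]
This function is strictly convex and non-negative, and it vanishes at the uniform vector. Let $\zeta_{\mathcal F}$ be the conditional law of an output $Y_t$ given a $\sigma$-field $\mathcal F$ generated by other outputs. Jensen's inequality for $-\ln$ shows that, for $\mathcal F\subseteq\mathcal G$,
\begin{equation}\label{eq:jensen}
E[\Psi(\zeta_{\mathcal G})]-E[\Psi(\zeta_{\mathcal F})]\ge H(Y_t|\mathcal F)-H(Y_t|\mathcal G).
\end{equation}
Let $\zeta\triangleq\Pr(Y_0=\cdot\,|\,Y_{\ne0})$ and $\Gamma(N)\triangleq E[\Psi(\zeta)]$.

\begin{lem}\label{lem:concave}
We have $G(N)(\overline N-N)=\Gamma(N)$. The function $u\mapsto h(N^u)$ is concave, and
\begin{equation}\label{eq:tangent}
h(N^u)\le h(N)+u\,\Gamma(N)
\end{equation}
whenever $N^u$ is positive.
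\end{lem}
\begin{proof}
By Lemma \ref{lem:basic}(b), only the term $t=0$ of $G(N)(\overline N-N)$ survives. Using $\overline N$ at time $0$ makes $Y_0$ uniform and independent of $Y_{\ne0}$, without changing the law of $Y_{\ne0}$. So this term equals $-E\sum_y(q^{-1}-\zeta(y))\ln\zeta(y)=\Gamma(N)$.

For $u>0$, let $\widetilde Y$ be the output of $N^u$, obtained from $Y$ by random replacement. The law of $\widetilde Y_0$ given $\widetilde Y_{\ne0}$ is $e^{-u}E[\zeta\,|\,\widetilde Y_{\ne0}]+(1-e^{-u})q^{-1}\mathbf 1$. Convexity of $\Psi$ gives $\Gamma(N^u)\le e^{-u}\Gamma(N)\le\Gamma(N)$. By the group law, $\Gamma(N^u)$ is non-increasing in $u$. Both remaining claims follow from $h(N^u)-h(N)=\int_0^u\Gamma(N^s)\,\dd s$.
\end{proof}

We will also use the following description of this family. Suppose that the entries of $N$ are at least $\epsilon$. Put $a\triangleq\epsilon/2$ and $N^\circ\triangleq(N-a\overline N)/(1-a)$, which is a positive FSC. Let $Y^\circ$ be its output. Draw independent Bernoulli$(b)$ \emph{flags} $F_t$, and replace $Y_t^\circ$ by an independent uniform symbol when $F_t=1$. The resulting channel is
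\begin{equation}\label{eq:flags}
N_{[b]}\triangleq(1-b)N^\circ+b\overline N=N^u,\qquad e^{-u}=\frac{1-b}{1-a}.
\end{equation}
In particular, $N_{[a]}=N$. The score of flag $t$ is $s_t(b)\triangleq(F_t-b)/(b(1-b))$.

\subsection{The Derivative for an Arbitrary Input}

The aim of this section is to show that the single number $\Gamma$ controls the discontinuities of $G$ in all directions. Let
\[
r_m(N)\triangleq H\left(Y_0\,|\,Y_{[-m,m]\setminus\{0\}}\right)-H(Y_0\,|\,Y_{\ne0}).
\]
The last term is the \emph{erasure entropy rate} of Verd\'u and Weissman \cite{VW}. Martingale convergence gives $r_m(N)\to0$ for each $N$.

\begin{lem}\label{lem:local}
For all $\epsilon,\eta>0$ there are $T,K<\infty$ such that
\[
\left\|G(N)-G_{[-m-T,m+T]}(N)\right\|\le\eta+Kr_m(N)
\]
for every $m$ and every FSC $N$ with entries at least $\epsilon$. The norm is that of linear functionals on directions.
\end{lem}
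\begin{proof}
See Appendix \ref{app:local}.
\end{proof}

\begin{lem}\label{lem:control}
Let $M$ be positive and let $\eta>0$. There is a $K\in(0,\infty)$ such that, for all $N$ close enough to $M$,
\begin{equation}\label{eq:control}
\|G(N)-G(M)\|\le\eta+K\left(\Gamma(N)-\Gamma(M)\right).
\end{equation}
\end{lem}
\begin{proof}
Take $T,K$ from Lemma \ref{lem:local}, with $\eta/5$ in place of $\eta$ and with an $\epsilon$ valid near $M$. Define $\Gamma_m$ in the same way as $\Gamma$, but conditioning only on $Y_{[-m,m]\setminus\{0\}}$. Then $r_m\le\Gamma-\Gamma_m$ by (\ref{eq:jensen}). By martingale convergence, we can fix $m$ with $K(\Gamma(M)-\Gamma_m(M))\le\eta/5$. Both $\Gamma_m$ and $G_{[-m-T,m+T]}$ involve only a finite window, so they are continuous. Applying Lemma \ref{lem:local} at $N$ and at $M$ gives, as $N\to M$,
\begin{align*}
\|G(N)-G(M)\|&\le\tfrac35\eta+K\left(\Gamma(N)-\Gamma_m(N)\right)+o(1)\\
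&\le\tfrac45\eta+K\left(\Gamma(N)-\Gamma(M)\right)+o(1).\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:all}
For every stationary input, every smooth family, and every $\theta\in D$,
\[
f(\theta+\delta)\le f(\theta)+\delta\,g(\theta)+o(|\delta|)\qquad\text{as }\delta\to0 .
\]
Consequently, $f'(\theta)=g(\theta)$ at every point where $f$ is differentiable. Almost every $\theta$ is such a point.
\end{thm}
\begin{proof}
Let $M$ be positive, fix $\eta>0$, and take $K$ from Lemma \ref{lem:control}. For $\|V\|=1$ and small $\delta>0$, consider the path
\[
N_t\triangleq(M+tV)^{K(\delta-t)},\qquad0\le t\le\delta .
\]
It starts at $M^{K\delta}$ and removes the added noise while moving to $M+\delta V$. Its velocity is $V-K(\overline{N_t}-N_t)+O(\delta)$. Lemma \ref{lem:concave} and (\ref{eq:control}) give
\[
G(N_t)\frac{\dd N_t}{\dd t}=G(N_t)V-K\Gamma(N_t)+O(\delta)\le G(M)V-K\Gamma(M)+\eta+O(\delta).
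\]
Integrate using (\ref{eq:area}), and add the bound $h(N_0)\le h(M)+K\delta\,\Gamma(M)$ from (\ref{eq:tangent}). The result is
\[
h(M+\delta V)\le h(M)+\delta\,G(M)V+\eta\delta+O(\delta^2),
\]
uniformly in $V$. Since $\eta$ is arbitrary, $h(N)\le h(M)+G(M)(N-M)+o(\|N-M\|)$.

Together with Remark \ref{rem:block}, this proves the inequality. Using both signs of $\delta$ identifies the derivative when it exists. It exists almost everywhere because $f$ is locally Lipschitz.
\end{proof}

The same estimates characterize the points of differentiability.

\begin{prop}\label{pro:criterion}
For any stationary input and any positive FSC $M$, the following are equivalent:
\begin{enumerate}
\item[(i)] $h$ is Fr\'echet differentiable at $M$;
\item[(ii)] $u\mapsto h(M^u)$ is differentiable at $u=0$;
\item[(iii)] $G$ is continuous at $M$;
\item[(iv)] the erasure entropy rate of the output is continuous at $M$.
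\end{enumerate}
\end{prop}
\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by (\ref{eq:area}). Assume (ii). For small $u>0$ and $N$ near $M$, (\ref{eq:tangent}) gives
\[
\frac{h(N^u)-h(N)}u\le\Gamma(N)\le\frac{h(N)-h(N^{-u})}u .
\]
Letting $N\to M$ and then $u\to0$ shows that $\Gamma$ is continuous at $M$. Now (iii) follows from (\ref{eq:control}).

Statement (iv) is equivalent to $\lim_m\limsup_{N\to M}r_m(N)=0$. This implies (iii) by Lemma \ref{lem:local}. Conversely, (iii) makes $\Gamma$ continuous at $M$, and then (iv) follows from $r_m\le\Gamma-\Gamma_m$.
\end{proof}

\subsection{Changing the Noise on Many Scales}

Changing the flag probability by $\lambda/\sqrt n$ on a given window of length $n$ is easy to detect when $\lambda$ is large. The next lemma shows that the change can be hidden by choosing the length of the window at random.

\begin{lem}\label{lem:scales}
Let the flags $F_t$ be i.i.d.\ Bernoulli$(a)$ and independent of a random element $\Xi$, and put $v\triangleq a(1-a)$. For $k$ in an infinite set $\mathcal K$ of positive integers, let $A_k\subset\mathbb Z$ be nested sets with $|A_k|=2^k$. Let $b_k\in(0,1)$ and $\lambda_k>0$ satisfy
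\[
|b_k-a|\le\lambda_k2^{-k/2},\qquad\sum_{k\in\mathcal K}w_k=\infty,\quad\text{where }w_k\triangleq e^{-\lambda_k^2/v}.
\]
Let $E_k$ denote expectation when the flags in $A_k$ have parameter $b_k$ instead of $a$. With sums restricted to $\mathcal K$, write
\[
W_m\triangleq\sum_{k\le m}w_k,\qquad\langle z_k\rangle_m\triangleq\frac1{W_m}\sum_{k\le m}w_kz_k .
\]
Suppose that $Z_k$ are uniformly bounded functions of $(F,\Xi)$ that converge almost surely to $Z$ under the original law. Then $\langle E_k[Z_k]\rangle_m\to E[Z]$.
\end{lem}
\begin{proof}
The likelihood ratio of the modified law is
\[
L_k=\prod_{t\in A_k}\left(1+\frac{(b_k-a)(F_t-a)}v\right).
\]
Since the sets are nested,
\[
E[L_kL_l]=\left(1+\frac{(b_k-a)(b_l-a)}v\right)^{2^{\min(k,l)}}\le\exp\left(2^{-|k-l|/2}\frac{\lambda_k\lambda_l}v\right).
\]
We have $e^{sx}-1\le se^x$ for $s\in[0,1]$, and $\lambda_k\lambda_l\le(\lambda_k^2+\lambda_l^2)/2$. Therefore $\mathrm{Cov}(L_k,L_l)\le2^{-|k-l|/2}(w_kw_l)^{-1/2}$, and
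\[
\mathrm{Var}\left(\langle L_k\rangle_m\right)\le\frac1{W_m^2}\sum_{k,l\le m}2^{-|k-l|/2}\,\frac{w_k+w_l}2\le\frac6{W_m}\to0 .
\]
So $\langle L_k\rangle_m\to1$ in $L^2$.

Fix $i$ and put $R_i\triangleq\sup_{k\ge i}|Z_k-Z|$. Since $E_k[Z_k]=E[L_kZ_k]$,
\[
\left|\langle E_k[Z_k]\rangle_m-E\left[\langle L_k\rangle_mZ\right]\right|\le C\frac{W_i}{W_m}+E\left[\langle L_k\rangle_mR_i\right].
\]
Hence $\limsup_m|\langle E_k[Z_k]\rangle_m-E[Z]|\le E[R_i]$. Almost sure convergence implies that $E[R_i]\to0$.
\end{proof}

\subsection{Differentiability at Every Point}

\begin{thm}\label{thm:main}
Suppose that the stationary input satisfies Condition \ref{con:test} or is absolutely regular. Then, for every smooth family, $f$ is continuously differentiable and
\[
f'(\theta)=-\sum_{t=0}^\infty E\left[\sigma_0\ln\Pr\left(Y_t\,|\,Y_{-\infty}^{-1},Y_{t+1}^\infty\right)\right]\qquad\text{for all }\theta\in D .
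\]
\end{thm}
\begin{proof}
By Remark \ref{rem:block} and (\ref{eq:area}), it suffices to show that $G$ is continuous at each positive FSC $M$. The absolutely regular case is treated in Appendix \ref{app:regular}. Here we assume Condition \ref{con:test}.

Use the flag description (\ref{eq:flags}), and put $\chi(b)\triangleq h(M_{[b]})$. By Lemma \ref{lem:concave}, the one-sided derivatives $\chi'_\pm(a)$ exist. By Proposition \ref{pro:criterion}, we need only show that they are equal.

\emph{Step 1: the scales.} Fix $R>0$ and let
\[
\lambda_k\triangleq R\left(1+2^{-k/2}I_{2^k}\right),\qquad\delta_k\triangleq\lambda_k2^{-k/2}.
\]
Since $\lambda_k^2\le2R^2(1+2^{-k}I_{2^k}^2)$, Lemma \ref{lem:pred} gives $\sum_ke^{-\lambda_k^2/v}=\infty$. The indices with $\lambda_k>k$ contribute a finite amount. So the series still diverges on
\[
\mathcal K\triangleq\{k:\lambda_k\le k,\ \delta_k\le a/2\},
\]
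and $\delta_k\to0$ along $\mathcal K$. From now on, $k\in\mathcal K$ and $n=2^k$.

\emph{Step 2: a cross entropy.} Let $p$ be the output law for flag probability $a$, and let $E^{(b)}$ denote expectation for flag probability $b$. Define
\[
J_n(b)\triangleq-E^{(b)}\left[\ln p(Y_1^n)\right],\qquad\Delta_k^\pm\triangleq\frac{J_n(a\pm\delta_k)-J_n(a)}{\pm n\delta_k}.
\]
The difference $J_n(b)-H_n(M_{[b]})$ is a relative entropy between output laws. It is at most the relative entropy between the laws of the $n$ flags, and so it lies in $[0,n(b-a)^2/v]$. Using (\ref{eq:boundary}) and $n\delta_k=R(\sqrt n+I_n)$, we obtain
\begin{equation}\label{eq:compare}
\left|\Delta_k^\pm-\frac{\chi(a\pm\delta_k)-\chi(a)}{\pm\delta_k}\right|\le\frac{I_n+\ln|\mathcal S|}{n\delta_k}+\frac{\delta_k}v\le\frac1R+o(1).
\end{equation}

\emph{Step 3: its derivative.} The score $s_j(b)$ has mean zero and is independent of $Y_{\ne j}$. Hence
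\[
J_n'(b)=-\sum_{j=1}^nE^{(b)}\left[s_j(b)\ln p\left(Y_j\,|\,Y_{[1,n]\setminus\{j\}}\right)\right].
\]
For $r\in(0,1)$, let
\[
A_k(r)\triangleq\left[-\lfloor r2^k\rfloor,\ 2^k-1-\lfloor r2^k\rfloor\right].
\]
These intervals are nested, because $2\lfloor x\rfloor\le\lfloor2x\rfloor\le2\lfloor x\rfloor+1$, and they increase to $\mathbb Z$. Fix a sign and $\xi\in[0,1]$, and put
\[
b_k\triangleq a\pm\xi\delta_k,\qquad Z_k\triangleq-s_0(b_k)\ln p\left(Y_0\,|\,Y_{A_k(r)\setminus\{0\}}\right).
\]
Shifting the index $j=1+\lfloor rn\rfloor$ to the origin gives
\[
\Delta_k^\pm=\int_0^1\!\!\int_0^1E^{(b_k)}[Z_k]\,\dd r\,\dd\xi .
\]

\emph{Step 4: averaging over scales.} Fix $r$ and $\xi$. The variables $Z_k$ are bounded uniformly in $k,r,\xi$. For flag probability $a$, the martingale convergence theorem shows that they converge almost surely to
\[
Z\triangleq-s_0(a)\ln p(Y_0\,|\,Y_{\ne0}).
\]
This limit does not depend on $r$, $\xi$, or the sign. Let $\Xi$ consist of $Y^\circ$ and the replacement symbols. Since $Z_k$ involves only the flags in $A_k(r)$, we have $E^{(b_k)}[Z_k]=E_k[Z_k]$. Lemma \ref{lem:scales} and dominated convergence in $(r,\xi)$ now give $\langle\Delta_k^\pm\rangle_m\to E[Z]$.

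The difference quotients in (\ref{eq:compare}) converge to $\chi'_\pm(a)$, and so do their weighted averages. Thus $|\chi'_\pm(a)-E[Z]|\le1/R$. Letting $R\to\infty$ gives $\chi'_+(a)=\chi'_-(a)$.
\end{proof}

\section{The Converse: Inputs That Produce a Corner}

\subsection{Exactness of the Growth Condition}

\begin{thm}\label{thm:converse}
Let $M$ be a positive memoryless channel with two input letters $x_0,x_1$ such that $M(\cdot|x_0)\ne M(\cdot|x_1)$. Let $\varphi$ be positive and non-decreasing, and suppose that
\begin{equation}\label{eq:fails}
\sum_{n=1}^\infty\frac1n\exp\left(-c\,\frac{\varphi(n)^2}n\right)<\infty\qquad\text{for some }c>0 .
\end{equation}
Then there is a stationary ergodic input on $\{x_0,x_1\}$, with $I_n\le\varphi(n)$ for all large $n$, such that $u\mapsto h(M^u)$ is not differentiable at $u=0$.
\end{thm}

Theorems \ref{thm:main} and \ref{thm:converse} together give a dichotomy for each such channel. The eventual bound $I_n\le\varphi(n)$ guarantees differentiability at $M$ if and only if the series in (\ref{eq:fails}) diverges for every $c$.

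For example, (\ref{eq:fails}) holds when $\varphi(n)=\varepsilon\sqrt{n\ln\ln n}$ for large $n$. If $M$ is a binary-symmetric channel, then so is $M^u$. In that case the corner can be placed at any crossover probability in $(0,\frac12)$.

\subsection{Adding Parity Checks}

Send the bit $0$ as $x_0x_1$ and the bit $1$ as $x_1x_0$. This gives a binary-input channel that is symmetric under exchange of the two outputs. Let $\Lambda<\infty$ bound the absolute value of its log-likelihood ratio. Let $p_0\in(0,\frac12)$ be its minimum error probability for one uniform bit.

Let $\C$ be a binary linear code of length $n$, let $U$ be a uniform codeword, and let $O$ be the resulting output. Write $\mathsf H(\C)\triangleq H(U|O)$. Let $\mathsf P(\C)$ be the minimum error probability in estimating $U_i$ from $O$, averaged over $i$. The next lemma uses random parity checks to reduce $\mathsf H$ while hardly reducing $\mathsf P$.

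\begin{lem}\label{lem:hash}
Let $d>0$ and $\tau\triangleq e^{-d^2/(8n\Lambda^2)}+e^{-d/4}$. Every linear code $\C$ of length $n$ has a linear subcode $\C'$ such that
\[
\ln\frac{|\C|}{|\C'|}\le\mathsf H(\C),\qquad\mathsf H(\C')\le d+2\ln2+\tau\,\mathsf H(\C),\qquad\mathsf P(\C')\ge\mathsf P(\C)-\tau .
\]
\end{lem}
\begin{proof}
See Appendix \ref{app:hash}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}

We construct an input that has zero conditional entropy rate given the output, although its symbols cannot be recovered from the output.

\begin{proof}
\emph{Step 1: a regular sequence of targets.} Put $\kappa_k\triangleq2c\,2^{-k}\varphi(2^k)^2$. Grouping the terms of (\ref{eq:fails}) with $2^{k-1}\le n<2^k$ shows that $\sum_ke^{-\kappa_k}<\infty$. Define
\[
\widetilde\kappa_k\triangleq\min_{l\ge0}\left(\kappa_l+|k-l|\right),\qquad d_k\triangleq\Lambda\sqrt{2^{k+3}\,\widetilde\kappa_k}.
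\]
Then $\sum_ke^{-\widetilde\kappa_k}\le\sum_{k,l}e^{-\kappa_l-|k-l|}<\infty$, so $\widetilde\kappa_k\to\infty$. Also, $\widetilde\kappa_k\le\kappa_k$ and $|\widetilde\kappa_{k+1}-\widetilde\kappa_k|\le1$. It follows that
\begin{equation}\label{eq:regular}
d_k\le C\varphi(2^k),\qquad d_{k+1}/d_k\to\sqrt2 ,
\end{equation}
and that $\tau_k\triangleq e^{-\widetilde\kappa_k}+e^{-d_k/4}$ is summable. Fix $k_0$ with $\sum_{k>k_0}\tau_k\le p_0/2$.

\emph{Step 2: the codes.} For $k\le k_0$, let $\C_k=\{0,1\}^{2^k}$. For $k>k_0$, obtain $\C_k$ by applying Lemma \ref{lem:hash} to $\C_{k-1}\times\C_{k-1}$ with $d=d_k$. Taking this product doubles $\mathsf H$ and leaves $\mathsf P$ unchanged. Since $\tau_k\le\frac14$, we have $\mathsf H(\C_k)\le d_k+2\ln2+\frac12\mathsf H(\C_{k-1})$. Therefore
\begin{equation}\label{eq:codes}
\mathsf H(\C_k)\le Cd_k,\qquad\mathsf P(\C_k)\ge p_0/2\qquad\text{for all }k .
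\end{equation}
The rates $\rho_k\triangleq2^{-k}\ln|\C_k|$ decrease to a limit $\rho$. The first bound in Lemma \ref{lem:hash} and (\ref{eq:regular}) give
\begin{equation}\label{eq:rate}
\ln|\C_k|-2^k\rho\le\sum_{l>k}2^{k-l}\cdot2\,\mathsf H(\C_{l-1})\le Cd_k .
\end{equation}

\emph{Step 3: counting words.} Consider a window of $n'$ bits, with $2^m\le n'<2^{m+1}$, in a concatenation of words from $\C_k$, where $k\ge m$. Given its position modulo $2^m$, the window splits into aligned dyadic blocks. There are at most two blocks of each length $2^l\le2^m$, and a block of length $2^l$ belongs to $\C_l$. By (\ref{eq:regular}) and (\ref{eq:rate}), the number of possible windows is at most
\[
2^m\exp\Big(n'\rho+2C\sum_{l\le m}d_l\Big)\le\exp(n'\rho+C'd_m).
\]

Now encode each bit by its two letters followed by $L-2$ copies of $x_0$, where $L$ is a power of two. The padding carries no information. A window of $n$ letters is determined by its position modulo $L$ and by $n'=\lceil n/L\rceil+1$ bits. By (\ref{eq:regular}), the corresponding $d_m$ satisfies $\limsup_nd_m/\varphi(n)\le CL^{-1/2}$, with $C$ independent of $L$. Also, $\varphi(n)\to\infty$. We can therefore fix $L$ so that, for each large $n$ and all large $k$, the number of possible windows of $n$ letters is at most
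\begin{equation}\label{eq:count}
\exp\left(n\rho/L+\varphi(n)\right).
\end{equation}

\emph{Step 4: the input.} Let $X^{(k)}$ be the encoded concatenation of independent uniform words from $\C_k$, shifted uniformly modulo $L2^k$. It is stationary and has entropy rate $\rho_k/L$. Let $X$ be a weak limit along a subsequence. The sets of possible windows decrease with $k$, so (\ref{eq:count}) also holds for $X$.

On a finite alphabet, the entropy rate is an affine and upper semicontinuous function of the stationary law. In particular, the entropy rate of a mixture is the average of the entropy rates \cite[Ch.~8]{Walters}. Semicontinuity and (\ref{eq:count}) show that $X$ has entropy rate $\rho/L$.

\emph{Step 5: the corner.} For small $u\le0$, the channel $M$ is a degraded version of $M^u$. So the output entropy rate of $M^u$ with input $X^{(k)}$ is at least
\[
\frac{\rho_k}L+E\left[H\left(M^u(\cdot|X_0^{(k)})\right)\right]-\frac{\mathsf H(\C_k)}{L2^k}.
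\]
The last term tends to zero by (\ref{eq:regular}) and (\ref{eq:codes}). For the input $X$, semicontinuity and the bound $H(Y_1^n)\le H(X_1^n)+H(Y_1^n|X_1^n)$ now give
\[
h(M^u)=\frac\rho L+E\left[H\left(M^u(\cdot|X_0)\right)\right]\qquad\text{for small }u\le0 .
\]
The left derivative at $u=0$ is thus $E[\Psi(M(\cdot|X_0))]$. By (\ref{eq:tangent}), the right derivative is at most
\[
\Gamma(M)=E\left[\Psi\left(E[M(\cdot|X_0)\,|\,Y_{\ne0}]\right)\right].
\]
By strict convexity, this is smaller than the left derivative unless $X_0$ is almost surely a function of $Y_{\ne0}$.

If $X_0$ were such a function, some estimator based on finitely many outputs would have error probability below $p_0/L$. By weak convergence, the same would hold for some $X^{(k)}$. But a fraction $2/L$ of the letters of $X^{(k)}$ carry code bits. Even if the shift and all outputs are known, the error probability is at least $(2/L)\mathsf P(\C_k)\ge p_0/L$. This contradiction proves that there is a corner.

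\emph{Step 6: ergodicity.} Almost every ergodic component of $X$ obeys (\ref{eq:count}), and so has entropy rate at most $\rho/L$. The average of these rates is $\rho/L$, so almost all of them equal $\rho/L$. For these components, $I_n=H(X_1^n)-n\rho/L\le\varphi(n)$ for all large $n$.

The function $h(M^u)$ is the average of the corresponding functions for the components. Near $u=0$ they have a common Lipschitz constant, because the bound on $G$ does not depend on the input. If almost all of them were differentiable at $0$, their average would be too. So a set of components of positive measure has a corner.
\end{proof}

\section{Connection to the Formula of Pfister}\label{sec:connection}

Let the input be constant, so that $I_n=0$ and Theorem \ref{thm:main} applies. Drop $x$ and $\theta$ from the notation, and define
\[
\alpha_0(i)\triangleq\Pr(S_0=i\,|\,Y_{<0}),\qquad\beta_t(j)\triangleq\Pr(S_t=j\,|\,Y_{\ge t})/\pi(j).
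\]
The laws of these vectors are the Blackwell measures $\mu$ and $\nu$. Put
\[
\iota_t\triangleq\ln(\alpha_0^TP^t\beta_t),\qquad\phi_t\triangleq\pi^TM(Y_t)\beta_{t+1}.
\]
The backward recursion is $M(Y_t)\beta_{t+1}=\phi_t\beta_t$. It gives
\[
\ln\Pr(Y_t\,|\,Y_{<0},Y_{>t})=\ln\frac{\alpha_0^TP^tM(Y_t)\beta_{t+1}}{\alpha_0^TP^{t+1}\beta_{t+1}}=\ln\phi_t+\iota_t-\iota_{t+1}.
\]
Since $\iota_t\to0$ uniformly, the series (\ref{eq:g}) telescopes to
\[
g=-E\left[\sigma_0\ln\left(\alpha_0^TM(Y_0)\beta_1\right)\right]-\sum_{t\ge1}E[\sigma_0\ln\phi_t].
\]

Given $(S_0,Y_0,S_1)=(i,y,j)$, the vectors $\alpha_0$ and $\beta_1$ are independent, with laws $\alpha(i)\mu(\dd\alpha)/\pi(i)$ and $\beta(j)\nu(\dd\beta)$. So the first term is the right side of (\ref{eq:pfister}). For $t\ge1$, we have $E[\sigma_0\ln\phi_t]=\pi^TP'P^{t-1}w$, where $w(i)\triangleq E[\ln\phi_t\,|\,S_t=i]$. Differentiating $\pi^TP=\pi^T$ shows that $\sum_{t\ge1}\pi^TP'P^{t-1}=(\pi')^T$. Therefore
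\begin{align*}
f'(\theta)={}&-\int\mu(\dd\alpha)\int\nu(\dd\beta)\sum_y\alpha^TM'(y)\beta\,\ln\left(\alpha^TM(y)\beta\right)\\
&-\int\nu(\dd\beta)\sum_y(\pi')^TM(y)\beta\,\ln\left(\pi^TM(y)\beta\right).
\end{align*}
For $\pi'=0$, this is (\ref{eq:pfister}). Another way to allow $\pi$ to vary, based on the work of Vontobel et al.\ \cite{VKAL}, is outlined in \cite[Section 5]{Pfister}.

\section{Conclusions}

This paper extends the derivative formula for the entropy rate from finite Markov chains to primitive FSCs with arbitrary stationary inputs. The formula is correct wherever the derivative exists. A series test determines exactly which bounds on the predictive information guarantee existence, and the critical order of growth is $\sqrt{n\ln\ln n}$.

The results assume a finite output alphabet, and the converse is proved only for memoryless channels. For an arbitrary input, concavity shows that the exceptional set is countable along the families $M^u$, which include the binary-symmetric channel. Along other smooth families we have shown only that it has measure zero. We do not know whether it must be countable.

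\appendix

\section{Technical Details}

\subsection{Proof of Lemma \ref{lem:local}}\label{app:local}

\begin{proof}
Choose $T$ so that the terms with $t>T$ contribute at most $\eta/4$ to the norm of any $G_A(N)$. Let $A=[-m-T,m+T]$, fix $t\le T$, and put $B=[0,t]$. Let $Q$ and $Q'$ be the conditional laws of $Y_B$ given $Y_{\mathbb Z\setminus B}$ and given $Y_{A\setminus B}$. By Lemma \ref{lem:basic}(a), all their one-coordinate conditional probabilities are at least $\epsilon$. Below, constants depend only on $\epsilon$ and $T$.

For $j\in B$ and $z\in\Y^{B\setminus\{j\}}$, consider the laws of coordinate $j$ given $z$ under $Q$ and under $Q'$. Let $\Delta_{j,z}$ be the relative entropy of the first with respect to the second. Since $A\supseteq[j-m,j+m]$,
\[
E\sum_zQ(z)\Delta_{j,z}=H(Y_j\,|\,Y_{A\setminus\{j\}})-H(Y_j\,|\,Y_{\ne j})\le r_m(N).
\]
We have $Q(z)\ge\epsilon^t$, so $\Delta\triangleq\sum_{j,z}\Delta_{j,z}$ satisfies $E[\Delta]\le Cr_m(N)$.

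By Pinsker's inequality and the lower bound $\epsilon$, changing one coordinate changes $\ln(Q/Q')$ by at most $C\sqrt\Delta$. Since $Q$ and $Q'$ both have mass one, $\min\ln(Q/Q')\le0\le\max\ln(Q/Q')$. Hence $|\ln(Q/Q')|\le C\sqrt\Delta$ on all of $\Y^B$. The same bound holds for the marginals of coordinate $t$, and so
\[
E\left|\ln\Pr(Y_t\,|\,Y_{\mathbb Z\setminus B})-\ln\Pr(Y_t\,|\,Y_{A\setminus B})\right|\le C\sqrt{r_m(N)} .
\]
Using $|\sigma_0|\le\|V\|/\epsilon$ and summing over $t\le T$ gives
\[
\|G(N)-G_A(N)\|\le\frac\eta2+C\sqrt{r_m(N)}\le\eta+\frac{C^2}{2\eta}\,r_m(N).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for Absolutely Regular Inputs}\label{app:regular}

\begin{proof}
We show that $r_n(N)\to0$ uniformly over the FSCs with entries at least $\epsilon$. Lemma \ref{lem:local} then makes $G$ a locally uniform limit of continuous maps, which is what is needed. Below, constants depend only on $\epsilon$ and $q$.

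First, the outputs are uniformly absolutely regular. Restart the channel from a fixed state at time $m+1$. By (\ref{eq:forget}), this changes the law of $(Y_{\le0},Y_{>2m})$ by at most $C\gamma^m$ in total variation. After the restart, the two parts are generated independently from $X_{\le0}$ and $X_{>m}$. Thus
\begin{equation}\label{eq:mix}
\omega_Y(2m)\le\omega_X(m)+C\gamma^m .
\end{equation}

Let $B=[1,n]$, let $J$ consist of the $2m$ sites on each side of $B$, and let $A=\mathbb Z\setminus(B\cup J)$. For each $j\in B$,
\begin{equation}\label{eq:split}
r_n(N)\le I\left(Y_j;Y_A\,|\,Y_{B\setminus\{j\}}\right)+I\left(Y_j;Y_J\,|\,Y_{B\setminus\{j\}},Y_A\right).
\end{equation}

The first term is the mean of $\ln[\Pr(Y_j|Y_{B\setminus\{j\}},Y_A)/\Pr(Y_j|Y_{B\setminus\{j\}})]$. We choose versions of the conditional laws that are everywhere at least $\epsilon$, so this function is bounded by $\ln(1/\epsilon)$. Under the product of the laws of $Y_B$ and $Y_A$, its mean is at most zero. The joint law is within $3\omega_Y(2m)$ of that product, as one sees by separating the three intervals and then rejoining the outer two. So the first term is at most $C\omega_Y(2m)$.

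For the second term, use (\ref{eq:flags}) and give the flags in $B$ a parameter $b\in[a,2a]$. For an arbitrary law of $Y_B^\circ$, let $p_b$ be the law of $Y_B$, and write $s_i=s_i(b)$. Differentiating one flag at a time gives
\begin{align}
(1-b)\frac{\dd}{\dd b}H(p_b)&=\sum_{j\in B}E\left[\Psi\left(p_b(\cdot\,|\,Y_{B\setminus\{j\}})\right)\right],\label{eq:first}\\
\frac{\dd^2}{\dd b^2}H(p_b)&=-E\Big[\sum_{i\ne j}s_is_j\,\ln p_b(Y_B)\Big]-E\Big[E\Big[\sum_is_i\,\Big|\,Y_B\Big]^2\Big].\nonumber
\end{align}
The last term is at most $Cn$ in absolute value. To bound the term before it, condition on $Y_B^\circ$ and the replacement symbols. Then $\sum_{i\ne j}s_is_j$ has mean zero and variance at most $Cn^2$. Changing one flag changes $\ln p_b(Y_B)$ by at most $\ln(q/b)$, so the Efron--Stein inequality bounds its variance by $Cn$. By Cauchy--Schwarz, $|\frac{\dd^2}{\dd b^2}H(p_b)|\le Cn^{3/2}$.

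Apply these facts conditionally on $Y_A$ and on $Y_{A\cup J}$. The function
\[
\psi(b)\triangleq H(Y_B|Y_A)-H(Y_B|Y_{A\cup J})
\]
lies in $[0,4m\ln q]$ and satisfies $|\psi''|\le Cn^{3/2}$. Taylor's formula with step $an^{-3/4}$ gives $|\psi'(a)|\le Cmn^{3/4}$. By (\ref{eq:first}) and (\ref{eq:jensen}),
\[
\sum_{j\in B}I\left(Y_j;Y_J\,|\,Y_{B\setminus\{j\}},Y_A\right)\le-(1-a)\psi'(a)\le Cmn^{3/4}.
\]
Averaging (\ref{eq:split}) over $j$ and using (\ref{eq:mix}) yields
\[
r_n(N)\le C\left(\omega_X(m)+\gamma^m+mn^{-1/4}\right).
\]
Now let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:hash}}\label{app:hash}

The argument combines concentration with the second-moment calculation behind the leftover hash lemma \cite{ILL}.

\begin{proof}
Write $\mathsf H=\mathsf H(\C)$. If $\mathsf H<d$, take $\C'=\C$. Otherwise, let $r\triangleq\lfloor(\mathsf H-d)/\ln2\rfloor$.

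Let $\Lambda_i$ be the log-likelihood ratio of the transmitted bit $U_i$ against its complement. By symmetry, these variables are i.i.d., and
\[
-\ln\Pr(U|O)=\ln\sum_{z\in\C}\exp\Big(-\sum_iz_i\Lambda_i\Big).
\]
This has mean $\mathsf H$, and changing one $\Lambda_i$ changes it by at most $2\Lambda$. The bounded differences inequality \cite{McDiarmid} bounds the probability of a downward deviation $x$ by $e^{-x^2/(2n\Lambda^2)}$. Call $(U,O)$ \emph{bad} if $\Pr(U|O)>e^{-\mathsf H+d/2}$. This event has probability at most $e^{-d^2/(8n\Lambda^2)}$.

Let $T$ be a uniformly random binary $r\times n$ matrix. Fix a position $i$, a bit value, and an output $o$. Let $\varrho$ be the restriction of $\Pr(U=\cdot\,|\,O=o)$ to the words that are not bad and have this bit value at position $i$. Two distinct words have the same image under $T$ with probability $2^{-r}$. Cauchy--Schwarz therefore gives
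\[
E_T\sum_{s\in\{0,1\}^r}\left|\varrho(T^{-1}s)-2^{-r}\varrho(\C)\right|\le\Big(2^r\sum_z\varrho(z)^2\Big)^{1/2}\le e^{-d/4}.
\]
Sum over the two bit values, average over $o$, and restore the bad event. Let $\Sigma$ be uniform on $\{0,1\}^r$ and independent of $(U,O)$. We find that the total variation distance between $(U_i,O,TU)$ and $(U_i,O,\Sigma)$ has mean at most $\tau$ over $T$. Fix a matrix $T$ for which the average of these distances over $i$ is at most $\tau$.

Let $\C'\triangleq\C\cap\ker T$, so that $\ln(|\C|/|\C'|)\le r\ln2\le\mathsf H$. Given $TU$, the word $U$ is uniform on a coset of $\C'$, and channel symmetry makes all cosets equivalent. So $\mathsf H(\C')=H(U|O,TU)$, and $\mathsf P(\C')$ is the average minimum error in estimating $U_i$ from $(O,TU)$. Since $\Sigma$ is of no use for estimating $U_i$, it follows that $\mathsf P(\C')\ge\mathsf P(\C)-\tau$.

Finally, $(O,TU)$ is within $\tau$ of $(O,\Sigma)$ in total variation. An optimal coupling given $O$ and Fano's inequality show that $H(TU|O)\ge(1-\tau)r\ln2-\ln2$. Hence
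\[
\mathsf H(\C')=\mathsf H-H(TU|O)\le d+2\ln2+\tau\,\mathsf H .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} M.~Aizenman and J.~Wehr. Rounding effects of quenched randomness on first-order phase transitions. \emph{Comm.\ Math.\ Phys.}, 130:489--528, 1990.

\bibitem{BNT} W.~Bialek, I.~Nemenman, and N.~Tishby. Predictability, complexity, and learning. \emph{Neural Computation}, 13:2409--2463, 2001.

\bibitem{Bradley} R.~C. Bradley. Basic properties of strong mixing conditions. A survey and some open questions. \emph{Probab.\ Surveys}, 2:107--144, 2005.

\bibitem{DHM} J.~Ding, F.~Huang, and J.~Maia. Phase transitions in low-dimensional long-range random field Ising models. arXiv:2412.19281.

\bibitem{HM} G.~Han and B.~Marcus. Analyticity of entropy rate of hidden Markov chains. \emph{IEEE Trans.\ Inform.\ Theory}, 52(12):5251--5266, 2006.

\bibitem{ILL} R.~Impagliazzo, L.~A. Levin, and M.~Luby. Pseudo-random generation from one-way functions. In \emph{Proc.\ 21st ACM Symp.\ Theory of Computing}, pages 12--24, 1989.

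\bibitem{IM} Y.~Imry and S.-K. Ma. Random-field instability of the ordered state of continuous symmetry. \emph{Phys.\ Rev.\ Lett.}, 35:1399--1401, 1975.

\bibitem{McDiarmid} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge Univ.\ Press, 1989.

\bibitem{MMRU} C.~M\'easson, A.~Montanari, T.~Richardson, and R.~Urbanke. The generalized area theorem and some of its consequences. arXiv:cs/0511039.

\bibitem{PV} D.~P. Palomar and S.~Verd\'u. Representation of mutual information via input estimates. \emph{IEEE Trans.\ Inform.\ Theory}, 53(2):453--470, 2007.

\bibitem{PSS} M.~Peleg, A.~Sanderovich, and S.~Shamai. On extrinsic information of good codes operating over discrete memoryless channels. arXiv:cs/0504028.

\bibitem{Pfister} H.~D. Pfister. The capacity of finite-state channels in the high-noise regime. arXiv:1001.1214, 2010.

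\bibitem{TD} V.~Z.~B. Tadi\'c and A.~Doucet. Analyticity of entropy rates of continuous-state hidden Markov models. arXiv:1806.09589.

\bibitem{TvH} X.~T. Tong and R.~van Handel. Conditional ergodicity in infinite dimension. \emph{Ann.\ Probab.}, 42(6):2243--2313, 2014.

\bibitem{VW} S.~Verd\'u and T.~Weissman. The information lost in erasures. \emph{IEEE Trans.\ Inform.\ Theory}, 54(11):5030--5058, 2008.

\bibitem{VKAL} P.~O. Vontobel, A.~Kav\v{c}i\'c, D.~M. Arnold, and H.-A. Loeliger. A generalization of the Blahut--Arimoto algorithm to finite-state channels. \emph{IEEE Trans.\ Inform.\ Theory}, 54(5):1887--1918, 2008.

\bibitem{Walters} P.~Walters. \emph{An Introduction to Ergodic Theory}. Springer, 1982.

\end{thebibliography}

\end{document}
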